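\documentclass[pra,aps,a4paper,floatfix,twocolumn]{revtex4-1}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}

\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Imax}{I_\text{max}}
\newcommand{\Imin}{I_\text{min}}

\begin{document}

\title{Worst-case Slater-determinant approximation of three-fermion wave functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how small the largest squared overlap of a fermionic wave function with a Slater determinant can be. For three fermions in six orbitals the answer is known to be $4/9$. We solve the next case: for three fermions in seven orbitals the minimum is exactly $2/7$, and it is attained only by the $G_2$-invariant state, up to a unitary change of orbitals. For three fermions in any number $d$ of orbitals, we prove that the overlap is at least $18/[d(d+3)]$. This improves the bound $2/d^2$ of Zhang and Mauser and, for large $d$, is within a factor $2.75$ of the best possible bound. Both results rest on a matrix inequality for the double excitations out of an optimal determinant.
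\end{abstract}

\maketitle

\section{Introduction}

Slater determinants are the uncorrelated states of a system of fermions. The largest squared overlap $\Imax(\Psi)$ of a normalized wave function $\Psi$ with a determinant therefore tells how much of $\Psi$ an independent-particle description can capture. The notion goes back at least to Brenig \cite{brenig}, and it is the fermionic version of the geometric measure of entanglement \cite{wei}. Algorithms for finding the best determinant are studied in Refs.~\cite{zk,paul}.

Exact results are few. Two fermions are completely understood \cite{zk}. For three fermions in six orbitals, the setting of Borland and Dennis \cite{bd}, Chen \textit{et al.} \cite{chen} found a canonical form of the wave function and showed that the minimum of $\Imax$ is $4/9$. Zhang and Mauser \cite{zm} derived the canonical form by an elementary argument and used it to express the optimal determinant through the natural orbitals. They closed with the min-max problem: what is the least value of $\Imax$, and how does it scale? For three fermions in $d$ orbitals they noted the lower bound $2/d^2$.

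Dartois and Radpay \cite{dr} have since estimated $\Imax$ from above for random wave functions, and their result shows that the power $d^{-2}$ is correct. We are not aware of an exact minimum in any case beyond those mentioned and their particle-hole duals. The six-orbital solution depends on an equivalence with three qubits, which is lost for $d=7$. Wave functions in seven orbitals have been classified under invertible changes of orbitals \cite{ls,sl}, but such changes do not preserve overlaps.

Here we prove two results. Every normalized three-fermion wave function in seven orbitals satisfies
\begin{equation}\label{main7}
\Imax(\Psi)\geq \frac27,
\end{equation}
and equality holds for a single state up to unitary changes of orbitals. This state is the $G_2$ three-form, which L\'evay and S\'arosi \cite{ls} proposed as a generalization of the Greenberger-Horne-Zeilinger state. In $d$ orbitals,
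\begin{equation}\label{maind}
\Imax(\Psi)\geq \frac{18}{d(d+3)}.
\end{equation}
We note that the analogous problem with real orbitals is studied in geometry as the comparison of norm and comass \cite{hl,hk}. Its constants are different, since fewer determinants compete.

Section~\ref{formulation} fixes the notation. Section~\ref{lemmas} contains three lemmas and some examples. We prove (\ref{main7}) in Sec.~\ref{seven} and (\ref{maind}) in Sec.~\ref{general}. Section~\ref{conclusion} lists what remains open.

\section{Formulation of the problem}\label{formulation}

Let $\mathcal H_d$ be a complex Hilbert space of dimension $d$. On $\wedge^N\mathcal H_d$ we use the inner product in which a wedge product of $N$ orthonormal orbitals has norm one. By a \emph{determinant} we always mean such a normalized product. For any $\Psi\in\wedge^N\mathcal H_d$, put
\begin{equation}
\mu(\Psi)=\max_S|\langle S|\Psi\rangle| ,
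\end{equation}
where $S$ runs over the determinants. A maximizer is an optimal Slater approximation of $\Psi$. The quantities we study are
\begin{equation}
\Imax(\Psi)=\frac{\mu(\Psi)^2}{\|\Psi\|^2},\qquad
\Imin(N,d)=\min_{\Psi\neq0}\Imax(\Psi).
\end{equation}
It is convenient to scale $\Psi$ so that $\mu(\Psi)=1$. The task is then to bound $\|\Psi\|^2$ from above.

For an operator $X$ on $\mathcal H_d$, let $\hat X$ be the corresponding one-body operator on $\wedge^N\mathcal H_d$. The one-particle density matrix $\rho$ is defined by $\Tr(\rho X)=\langle\Psi|\hat X\Psi\rangle$, so that $\Tr\rho=N\|\Psi\|^2$.

Two elementary relations connect different values of $N$ and $d$:
\begin{subequations}\label{elementary}
\begin{align}
\Imin(N,d)&=\Imin(d-N,d),\\
\Imin(N,d)&\geq \frac Nd\,\Imin(N-1,d-1).
\end{align}
\end{subequations}
The first is the particle-hole transform. For the second, write a normalized $\Psi$ as $\phi\wedge\Psi'+\Psi''$, where $\phi$ is the most occupied natural orbital and is absent from $\Psi'$ and $\Psi''$. Then $\|\Psi'\|^2\geq N/d$, and we test $\Psi$ against determinants $\phi\wedge S'$. Together with the known values $\Imin(2,d)=1/\lfloor d/2\rfloor$ and $\Imin(3,6)=4/9$, these relations give
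\begin{equation}\label{before}
\Imin(3,d)\geq\frac{6}{d(d-1)},\qquad \Imin(3,7)\geq\frac{16}{63}.
\end{equation}
These are the benchmarks that we improve.

Now let $N=3$. Given an orthonormal basis $\{\phi_a\}$, write $\Psi=\sum_{a<b<c}\Psi_{abc}\,\phi_a\wedge\phi_b\wedge\phi_c$ and extend the coefficients antisymmetrically. For coordinate vectors $x,y,z\in\mathbb C^d$, set
\begin{equation}
\Psi(x,y,z)=\sum_{a,b,c}\Psi_{abc}\,x_ay_bz_c .
\end{equation}
This equals $\langle\bar x\wedge\bar y\wedge\bar z|\Psi\rangle$. Hence $\mu(\Psi)$ is the maximum of $|\Psi(x,y,z)|$ over orthonormal triples, and for arbitrary triples
\begin{equation}\label{trilinear}
|\Psi(x,y,z)|\leq\mu(\Psi)\,\|x\|\,\|y\|\,\|z\| .
\end{equation}

\section{Useful lemmas}\label{lemmas}

The first lemma states the first- and second-order conditions for a maximum of the overlap. In substance it is known: these are the Brillouin-Brueckner condition \cite{brenig} and the stability condition of Paldus, \v C\'\i\v zek, and Keating \cite{pck}. We prove the version that we need.

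\begin{Lemma}\label{stability}
Let $\Psi\in\wedge^3\mathcal H_d$ have $\mu(\Psi)=1$, and let $S=e_1\wedge e_2\wedge e_3$ be a determinant with $\langle S|\Psi\rangle=1$. Let $W$ be the orthogonal complement of $\Span\{e_1,e_2,e_3\}$, with orthonormal basis $h_1,\ldots,h_m$ and $m=d-3$. Then
\begin{equation}\label{expansion}
\Psi=S+\sum_{k=1}^3\sum_{a<b}(B_k)_{ab}\,e_k\wedge h_a\wedge h_b+\gamma ,
\end{equation}
where $\gamma\in\wedge^3W$ and the $B_k$ are antisymmetric $m\times m$ matrices. The matrix
\begin{equation}
H=\begin{pmatrix}0&B_3&-B_2\\-B_3&0&B_1\\B_2&-B_1&0\end{pmatrix}
\end{equation}
has operator norm at most one.
\end{Lemma}

\begin{proof}
For $t=(t_1,t_2,t_3)\in W^3$, expand
\begin{multline}
\Psi(e_1+t_1,e_2+t_2,e_3+t_3)\\
=1+\ell(t)+\tfrac12t^THt+O(\|t\|^3).
\end{multline}
The coefficients of the linear form $\ell$ are, up to sign, those of the single excitations $e_i\wedge e_j\wedge h_a$ in $\Psi$. By (\ref{trilinear}), the modulus of the left side is at most
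\begin{equation}
\prod_{i=1}^3(1+\|t_i\|^2)^{1/2}=1+\tfrac12\|t\|^2+O(\|t\|^4).
\end{equation}
The first order gives $\ell=0$, which is (\ref{expansion}). The second order gives $\mathrm{Re}\,t^THt\leq\|t\|^2$. Multiplying $t$ by a phase, we get $|t^THt|\leq\|t\|^2$. Since $H^T=H$, the Takagi factorization \cite{horn} shows that $\|H\|\leq1$.
\end{proof}

We denote the total weight of the double excitations in (\ref{expansion}) by
\begin{equation}
w=\sum_{k=1}^3\sum_{a<b}|(B_k)_{ab}|^2 .
\end{equation}
The next lemma uses the block structure of $H$, and it is the main tool of this paper.

\begin{Lemma}\label{doubles}
In the situation of Lemma~\ref{stability}, let $A=\sum_kB_k^\dagger B_k$. Then
\begin{equation}\label{matrixineq}
A^2+\sum_{i,j=1}^3B_j^\dagger B_iB_i^\dagger B_j\leq 2A .
\end{equation}
In particular,
\begin{equation}\label{wbound}
w\leq\frac{d-3}{2}.
\end{equation}
\end{Lemma}

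\begin{proof}
The blocks of $H$ are $H_{ij}=\sum_k\epsilon_{ijk}B_k$. Those of $K=H^\dagger H$ are therefore
\begin{equation}
K_{ij}=\delta_{ij}A-B_j^\dagger B_i .
\end{equation}
Since $0\leq K\leq1$, we have $K^2\leq K$. Add the three diagonal blocks of this inequality. On the right we get $\sum_iK_{ii}=2A$. On the left we get
\begin{equation}
\sum_{i,j}K_{ij}K_{ji}=3A^2-2A^2+\sum_{i,j}B_j^\dagger B_iB_i^\dagger B_j .
\end{equation}
This proves (\ref{matrixineq}).

By antisymmetry, $\sum_iB_iB_i^\dagger=\bar A$. The double sum in (\ref{matrixineq}) thus has trace $\Tr\bar A^2=\Tr A^2$, and we obtain $\Tr A^2\leq\Tr A$. Consequently
\begin{equation}
(\Tr A)^2\leq m\Tr A^2\leq m\Tr A .
\end{equation}
As $\Tr A=2w$, this gives (\ref{wbound}).
\end{proof}

The last lemma concerns the worst wave functions only. Its first half is the fermionic form of a known property of extremal tensors, due to Derksen \textit{et al.} \cite{dflw} and Agrachev \textit{et al.} \cite{aku}.

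\begin{Lemma}\label{extremal}
Let $\Psi\in\wedge^3\mathcal H_d$ satisfy $\mu(\Psi)=1$ and $\|\Psi\|^2=R$, where $R=1/\Imin(3,d)$. Then there are finitely many determinants $S_\nu$ with $\langle S_\nu|\Psi\rangle=1$, and weights $p_\nu>0$ with sum one, such that
\begin{equation}\label{mixture}
\Psi=R\sum_\nu p_\nu S_\nu,\qquad \rho=R\sum_\nu p_\nu P_\nu .
\end{equation}
Here $P_\nu$ projects onto the span of the orbitals of $S_\nu$.
\end{Lemma}

\begin{proof}
The convex hull of the determinants is compact. If it did not contain $\Psi/R$, a separating hyperplane would provide a vector $\Phi$ with $\mathrm{Re}\langle\Phi|\Psi\rangle>R\,\mu(\Phi)$. This is impossible, because $\|\Phi\|\leq\sqrt R\,\mu(\Phi)$ by the definition of $R$, and $\|\Psi\|=\sqrt R$.

Hence $\Psi=R\sum_\nu p_\nu S_\nu$ for some determinants $S_\nu$ and weights $p_\nu$. The inner product with $\Psi$ gives $\sum_\nu p_\nu\langle S_\nu|\Psi\rangle=1$. Each overlap has modulus at most one, so all of them equal one.

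For any operator $X$, the vector $\hat XS_\nu$ is $\Tr(P_\nu X)S_\nu$ plus single excitations of $S_\nu$. The latter are orthogonal to $\Psi$ by Lemma~\ref{stability}. Therefore
\begin{equation}
\Tr(\rho X)=R\sum_\nu p_\nu\langle\Psi|\hat XS_\nu\rangle=R\sum_\nu p_\nu\Tr(P_\nu X),
\end{equation}
which is the second identity.
\end{proof}

\subsection{Simple examples}

The following states supply upper bounds on $\Imin$.

\textit{Example 1}. With seven orthonormal orbitals $e_i$, $h_i$, $u$, let
\begin{multline}\label{g2}
\Psi_G=e_1\wedge e_2\wedge e_3+h_1\wedge h_2\wedge h_3\\
+\frac1{\sqrt2}\sum_{i=1}^3e_i\wedge h_i\wedge u .
\end{multline}
We have $\|\Psi_G\|^2=7/2$, and we claim that $\mu(\Psi_G)=1$.

Every three-dimensional subspace has an orthonormal basis $x,y,z$ in which $x$ and $y$ are orthogonal to $u$. Let $x',y'\in\mathbb C^3$ be their $e$-coordinates and $x'',y''\in\mathbb C^3$ their $h$-coordinates. With bilinear dot and cross products, the Cauchy-Schwarz inequality in $z$ gives
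\begin{align}
|\Psi_G(x,y,z)|^2&\leq\|x'\times y'\|^2+\|x''\times y''\|^2\nonumber\\
&\quad+\tfrac12|x'\cdot y''-x''\cdot y'|^2\nonumber\\
&\leq\|x'\|^2\|y'\|^2+\|x''\|^2\|y''\|^2\nonumber\\
&\quad+\|x'\|^2\|y''\|^2+\|x''\|^2\|y'\|^2 .
\end{align}
The last sum is $\|x\|^2\|y\|^2=1$. The value one is reached at $e_1\wedge e_2\wedge e_3$, so $\Imax(\Psi_G)=2/7$.

On substituting $e_j=dz_j/\sqrt2$, $h_j=d\bar z_j/\sqrt2$, and $u=i\,dt$, one recognizes $\sqrt2\,\Psi_G$ as the standard $G_2$-invariant three-form on $\mathbb R^7=\mathbb C^3\oplus\mathbb R$ \cite{hl}.

\textit{Example 2}. With eight orthonormal orbitals, let
\begin{equation}
\Psi=\sum_{a,b=1}^2\xi_{ab}\wedge\eta_a\wedge\zeta_b .
\end{equation}
We use the Hadamard inequality, as in Ref.~\cite{zm}. If $P$ projects onto the orbitals of a determinant $S$, then
\begin{equation}
|\langle S|\Psi\rangle|\leq\sum_{a,b}\|P\xi_{ab}\|\,\|P\eta_a\|\,\|P\zeta_b\|\leq\sqrt{n_\xi n_\eta n_\zeta}.
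\end{equation}
Here $n_\xi=\sum_{a,b}\|P\xi_{ab}\|^2$, and $n_\eta$, $n_\zeta$ are defined likewise. These three numbers add up to $\Tr P=3$, so their product is at most one. Thus $\Imax(\Psi)=1/4$.

\textit{Example 3}. Yang's pairing state \cite{yang} of four fermions in eight orbitals is $\Psi=\frac12\,\omega\wedge\omega$, where $\omega=\sum_{k=1}^4\phi_{2k-1}\wedge\phi_{2k}$. It is a sum of six orthogonal determinants. Its overlap with any determinant is the Pfaffian of an antisymmetric $4\times4$ matrix of norm at most one, and so has modulus at most one (Wirtinger's inequality). Thus $\Imax(\Psi)=1/6$.

\section{The next nontrivial case: three-in-seven}\label{seven}

We now show that no wave function in seven orbitals is harder to approximate than that of Example~1.

\begin{Proposition}\label{propseven}
Every nonzero $\Psi\in\wedge^3\mathcal H_7$ satisfies $\Imax(\Psi)\geq2/7$. Equality holds if and only if $\Psi$ is a multiple of the state (\ref{g2}) in some orthonormal basis. Hence
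\begin{equation}
\Imin(3,7)=\Imin(4,7)=\frac27 .
\end{equation}
\end{Proposition}

The first step of the proof carries the construction of the six-orbital canonical form in Ref.~\cite{zm} over to seven orbitals. This produces nine new coefficients, which Lemma~\ref{doubles} will control.

\begin{proof}
Scale $\Psi$ so that $\mu(\Psi)=1$, and expand it as in (\ref{expansion}). We have to show that $\|\Psi\|^2\leq7/2$.

\textit{Canonical form.} Here $\dim W=4$, so $\gamma\in\wedge^3W$ is decomposable (Lemma~1 of Ref.~\cite{zm}). Choose the basis $h_1,h_2,h_3,u$ of $W$ so that $\gamma=E\,h_1\wedge h_2\wedge h_3$, and put
\begin{equation}
(G_1,G_2,G_3)=(h_2\wedge h_3,\;h_3\wedge h_1,\;h_1\wedge h_2).
\end{equation}
The double excitations not containing $u$ have the form $\sum_{i,j}b_{ij}\,e_i\wedge G_j$. We may rotate the $e_i$ and the $h_i$ by independent matrices in $SU(3)$. This preserves $S$ and $\gamma$, and rotates the $G_j$ by the complex conjugate of the second matrix. By the singular value decomposition we can make $b$ diagonal, with complex entries $|b_1|\geq|b_2|\geq|b_3|$. Thus
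\begin{align}\label{canonical}
\Psi={}&e_1\wedge e_2\wedge e_3+E\,h_1\wedge h_2\wedge h_3\nonumber\\
&+\sum_{i=1}^3b_i\,e_i\wedge G_i+\sum_{i,j=1}^3C_{ij}\,e_i\wedge h_j\wedge u .
\end{align}
Write $q_i=|b_i|^2$ and $c=\Tr(CC^\dagger)$. Then $1\geq q_1\geq q_2\geq q_3$, and
\begin{equation}\label{norm}
\|\Psi\|^2=1+w+|E|^2,\qquad w=q_1+q_2+q_3+c .
\end{equation}
By (\ref{wbound}),
\begin{equation}\label{w2}
w\leq2 .
\end{equation}

\textit{A bound on $E$.} Restrict $\Psi(x,y,h_3)$ to $x\in\Span\{e_1,h_1\}$ and $y\in\Span\{e_2,h_2\}$. This bilinear form has the matrix
\begin{equation}
T=\begin{pmatrix}0&b_1\\b_2&E\end{pmatrix},
\end{equation}
and $\|T\|\leq1$ by (\ref{trilinear}). Therefore
\begin{equation}
0\leq\det(1-TT^\dagger)=1-q_1-q_2-|E|^2+q_1q_2 ,
\end{equation}
that is,
\begin{equation}\label{Ebound}
|E|^2\leq(1-q_1)(1-q_2).
\end{equation}

\textit{A bound on $c$.} We take the expectation value of (\ref{matrixineq}) in the orbital $u$, which is the fourth basis vector of $W$. For $a,b\leq3$, the entries of $B_i$ are
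\begin{equation}
(B_i)_{ab}=b_i\epsilon_{iab},\qquad (B_i)_{a4}=-(B_i)_{4a}=C_{ia}.
\end{equation}
Hence $B_ju=(C_{j1},C_{j2},C_{j3},0)^T$. It follows that $\langle u|Au\rangle=c$, and so $\langle u|A^2u\rangle\geq c^2$. Treating the fourth component and the first three separately, we also find
\begin{equation}
\|B_i^\dagger B_ju\|^2=|(CC^\dagger)_{ji}|^2+q_i\sum_{a\neq i}|C_{ja}|^2 .
\end{equation}
Let $n_i=\sum_j|C_{ji}|^2$, so that $n_1+n_2+n_3=c$. Summing over $i$ and $j$, we obtain from (\ref{matrixineq})
\begin{equation}\label{uineq}
c^2+\Tr\big[(CC^\dagger)^2\big]+\sum_{i=1}^3q_i(c-n_i)\leq2c .
\end{equation}
Now
\begin{subequations}\label{twosteps}
\begin{align}
\Tr\big[(CC^\dagger)^2\big]&\geq c^2/3,\label{stepa}\\
\textstyle\sum_iq_i(c-n_i)&\geq c\,(q_2+q_3),\label{stepb}
\end{align}
\end{subequations}
where (\ref{stepb}) holds because $\sum_iq_in_i\leq q_1c$. If $c>0$, we insert (\ref{twosteps}) in (\ref{uineq}) and divide by $4c/3$ to get
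\begin{equation}\label{cbound}
c\leq\frac32-\frac34(q_2+q_3).
\end{equation}
This also holds for $c=0$, since $q_2,q_3\leq1$.

\textit{The inequality.} If $q_1>1/2$, then $|E|^2<1/2$ by (\ref{Ebound}). Equations (\ref{norm}) and (\ref{w2}) then give $\|\Psi\|^2<7/2$.

If $q_1\leq1/2$, we insert (\ref{Ebound}) and (\ref{cbound}) in (\ref{norm}):
\begin{align}\label{final}
\|\Psi\|^2&\leq\frac72+q_3+q_1q_2-\frac34(q_2+q_3)\nonumber\\
&=\frac72-\frac{q_2-q_3}{4}-q_2\Big(\frac12-q_1\Big)\leq\frac72 .
\end{align}
This proves $\Imax(\Psi)\geq2/7$.

\textit{The case of equality.} Suppose that $\|\Psi\|^2=7/2$. Then $q_1\leq1/2$, both (\ref{Ebound}) and (\ref{cbound}) are equalities, and
\begin{equation}\label{vanish}
q_2\left(\tfrac12-q_1\right)=0 .
\end{equation}
In particular $c\geq3/4>0$, so both parts of (\ref{twosteps}) are equalities too.

Equality in (\ref{stepa}) makes $C$ a multiple of a unitary matrix, whence $n_i=c/3$ for every $i$. Equality in (\ref{stepb}) then forces $q_1=q_2=q_3$. By (\ref{vanish}), the common value is $0$ or $1/2$. The value $1/2$ would give $w=3/2+3/4$, contradicting (\ref{w2}).

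Thus $b_1=b_2=b_3=0$, $|E|=1$, and $C=U/\sqrt2$ with $U$ unitary. In the basis $h_i'=\sum_jU_{ij}h_j$, Eq.~(\ref{canonical}) differs from (\ref{g2}) only by a phase in front of $h_1'\wedge h_2'\wedge h_3'$. We remove it by multiplying all the $h_i'$ by a common phase and $u$ by the opposite one.

Conversely, $\Imax(\Psi_G)=2/7$ by Example~1. The value of $\Imin(4,7)$ follows from (\ref{elementary}a).
\end{proof}

The outcome differs in kind from that for six orbitals. There the minimum is attained by the $W$ state \cite{chen}, whose occupation numbers are $2/3$ and $1/3$. Here, after normalization, all seven occupation numbers of the minimizer equal $3/7$. Every orbital is then a natural orbital, and the density matrix gives no information about the optimal determinant.

\section{Three fermions in any number of orbitals}\label{general}

Lemma~\ref{doubles} bounds the total occupation of the three orbitals of an optimal determinant. For a general wave function this says little about the norm, because those orbitals may be less occupied than the others. Lemma~\ref{extremal} rules this out for a worst wave function, and that suffices.

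\begin{Proposition}\label{propd}
For every $d\geq3$ and every nonzero $\Psi\in\wedge^3\mathcal H_d$,
\begin{equation}
\Imax(\Psi)\geq\frac{18}{d(d+3)} .
\end{equation}
\end{Proposition}

\begin{proof}
By compactness $\Imax$ attains its minimum, so we may take $\Psi$ as in Lemma~\ref{extremal}. Expand $\Psi$ around $S_\nu$ as in (\ref{expansion}), and let $w_\nu$ be the weight of the double excitations.

The operator $\hat P_\nu$ counts the particles in the orbitals of $S_\nu$. There are three in $S_\nu$, one in each double excitation, and none in $\gamma$. Hence, by (\ref{wbound}),
\begin{equation}
\Tr(\rho P_\nu)=3+w_\nu\leq\frac{d+3}{2}.
\end{equation}
Combining this with (\ref{mixture}) and $\Tr\rho=3R$, we get
\begin{equation}
\frac{9R^2}{d}\leq\Tr\rho^2=R\sum_\nu p_\nu\Tr(\rho P_\nu)\leq\frac{R(d+3)}{2}.
\end{equation}
Therefore $R\leq d(d+3)/18$.
\end{proof}

For large $d$ this is nine times the bound of Ref.~\cite{zm} and three times the bound in (\ref{before}).

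To see how much room is left, we recall Theorem~1.1 of Ref.~\cite{dr} for three particles. Let the $\binom d3$ coefficients of $\Psi$ be independent standard complex Gaussian variables, and fix $\varepsilon>0$. Then
\begin{equation}
\mu(\Psi)\leq(E_0+\varepsilon)\sqrt{3(d-3)}
\end{equation}
with probability tending to one as $d\to\infty$. Here $E_0\approx1.657$ is the ground-state constant of the spherical three-spin model \cite{abc}. Since $\|\Psi\|^2/\binom d3\to1$ in probability, this gives $\Imin(3,d)\leq[18E_0^2+o(1)]/d^2$. With Proposition~\ref{propd},
\begin{equation}\label{window}
18\leq\liminf_{d\to\infty}d^2\Imin(3,d),\quad
\limsup_{d\to\infty}d^2\Imin(3,d)\leq18E_0^2 .
\end{equation}
The two ends differ by the factor $E_0^2<2.75$.

Both propositions have consequences for other particle numbers. Applying (\ref{elementary}b) $N-3$ times and then Proposition~\ref{propd}, we find for $3\leq N\leq d$
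\begin{equation}\label{allN}
\Imin(N,d)\geq\frac{3(d-N+1)(d-N+2)}{d-N+6}\binom dN^{-1}.
\end{equation}
For eight orbitals we have
\begin{equation}\label{eight}
\frac9{44}\leq\Imin(3,8)\leq\frac14,\qquad
\frac17\leq\Imin(4,8)\leq\frac16 .
\end{equation}
The first lower bound is Proposition~\ref{propd}, and the second follows from Proposition~\ref{propseven} and (\ref{elementary}b). The upper bounds are Examples~2 and~3.

\section{Conclusions and outlooks}\label{conclusion}

We have solved the min-max problem of Ref.~\cite{zm} for three fermions in seven orbitals, including the determination of all minimizers. With the earlier results and particle-hole duality, $\Imin(N,d)$ is now known for all $N$ whenever $d\leq7$. For three fermions in many orbitals, we have located $d^2\Imin(3,d)$ asymptotically between $18$ and $49.5$.

The exact values in (\ref{eight}) remain open, as does the limit of $d^2\Imin(3,d)$, if it exists. Proposition~\ref{propd} is not sharp at $d=6$ or $d=7$, and we do not claim that its constant is optimal for large $d$. The estimate (\ref{wbound}) cannot be improved by itself when $d$ is odd, since
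\begin{equation}
e_1\wedge(e_2\wedge e_3+h_1\wedge h_2+\cdots+h_{m-1}\wedge h_m)
\end{equation}
attains it. This state has no triple excitations, however. A natural route to a better constant is to use the constraints that these excitations impose, as we did through (\ref{Ebound}) for seven orbitals.

\end{document}
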